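\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\def\ff{{\bf F}}
\def\calf{\mathcal{F}}
\def\calk{\mathcal{K}}
\def\calq{\mathcal{Q}}
\def\calr{\mathcal{R}}
\def\calo{\mathcal{O}}
\def\cala{\mathcal{A}}
\def\co{\colon\thinspace}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Concordance Genus of a Knot and Its Alexander Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10}
\maketitle

A knot $K\subset S^3$ has a Seifert genus $g_3(K)$, a four-ball genus $g_4(K)$, and a {\it concordance genus} $g_c(K)$, the least Seifert genus that occurs in its concordance class. We work in the topological, locally flat, category. The surfaces that we construct are smooth, so the new results below also hold smoothly. Write $\deg\Delta_K$ for the span of the Alexander polynomial. The following is known; the bound on $g_4$ is due to Feller~\cite{fe} and the last statement to Freedman~\cite{fq}.

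\vskip.1in
\noindent{\bf Proposition 1.} {\it Every knot satisfies $g_4\le g_c\le g_3$ and $g_4\le\frac12\deg\Delta\le g_3$. If $\Delta_K=1$, then $g_c(K)=0$.}
\vskip.1in

Gordon~\cite{go} asked whether $g_c$ always equals $g_4$, and examples of Casson and of Nakanishi~\cite{na} showed that it does not. Livingston~\cite{liv1,liv2} computed $g_c$ for prime knots through ten crossings, and found algebraically slice knots with $g_4=1$ and $g_c$ large. Kim and Kim~\cite{kk} found knots with $g_c=2$ and vanishing Casson--Gordon invariants, and Kearney~\cite{ke} studied the growth of $g_c(mK)$. In all such examples known to us, the lower bound on $g_c$ is at most $\frac12\deg\Delta$. This is necessarily so for bounds that pass through $g_4$, such as those of~\cite{cha,cmp}. The bounds of Hom~\cite{hom} and Wang~\cite{wa} do exceed $\frac12\deg\Delta$, but they concern topologically slice knots and hold only in the smooth category.

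We show that Freedman's theorem is the only upper bound that the Alexander polynomial places on the concordance genus. Every value permitted for the Seifert genus occurs, and does so stably.

\vskip.1in
\noindent{\bf Theorem 2.} {\it Let $\Delta\ne1$ be the Alexander polynomial of a knot and let $G\ge\frac12\deg\Delta$ be an integer. There is a knot $K$ with $\Delta_K=\Delta$, $g_3(K)=G$, and $g_c(mK)=mG$ for all $m\ge1$.}
\vskip.1in

Call $\df(K)=g_3(K)-\frac12\deg\Delta_K$ the {\it defect} of $K$. It is nonnegative and additive, and it vanishes for fibered knots and for alternating knots. Our main theorem produces concordance classes all of whose members have large defect. These can be placed next to any knot with nontrivial polynomial, at any depth of the Cochran--Orr--Teichner filtration $\{\calf_h\}$. We write $K\sim_hJ$ if $K\,\#-J\in\calf_h$.

\vskip.1in
\noindent{\bf Theorem 3.} {\it Let $K_0$ be a knot with $\Delta_{K_0}\ne1$, and let $n\ge2$ and $k>2\df(K_0)$ be integers. There is a knot $K$ with the following properties.
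\begin{enumerate}
\item $\Delta_K=\Delta_{K_0}$ and $g_3(K)\le g_3(K_0)+k$.
\item $K\sim_nK_0$, and $K\,\#-K_0$ bounds a smooth surface of genus one in $B^4$.
\item If $m\ge1$ and $mK\sim_{n.5}J_1\,\#\cdots\#\,J_s$, then $\sum_i\df(J_i)\ge mk$. This remains true after all terms with $\df(J_i)<k/2$ are omitted.
\end{enumerate}}
\vskip.1in

Livingston~\cite[Section 6.2]{liv2} asked for knots of four-ball genus one that are $\sim_h$--equivalent to a genus one knot, but not $\sim_{h+.5}$--equivalent to any. The next result, with Remark~\ref{low}, solves this problem for every integer $h\ge0$. We do not settle the half-integer cases.

\vskip.1in
\noindent{\bf Corollary 4.} {\it For all $n\ge2$ and $G\ge2$ there is a knot $K\in\calf_n$ with $\Delta_K=2t^2-5t+2$, $g_4(K)=1$, and $g_c(K)=g_3(K)=G$, which is not $\sim_{n.5}$--equivalent to any knot of genus less than $G$.}

\vskip.1in
\noindent{\bf Corollary 5.} {\it Fix $n\ge2$ and $g\ge0$. The knots of Corollary 4 generate a subgroup of infinite rank in the quotient of the concordance group by $\calf_{n.5}$ and all knots of defect at most $g$.}
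\vskip.1in

The knots of defect at most $g$ include all knots of genus at most $g$, so Corollary 5 contains a topological counterpart of Wang's theorem on the genus filtration.

The proofs use the higher-order Alexander modules of~\cite{cot1}. The dimension of such a module bounds the genus, but it is not a concordance invariant, and it depends on a coefficient system that we cannot choose. The new ingredient is a valuation on the coefficient ring. It singles out certain simple modules, which we call hidden. Their total dimension is bounded by twice the defect (Section 1), and signatures can prevent them from cancelling in a concordance (Section 2). Section 3 builds knots that contain large hidden modules for every coefficient system that can arise.

\section{Higher-order Alexander modules and the defect}

For a knot $K$, let $E_K$ be its exterior, $\pi(K)$ its group, $\mu$ a meridian, and $M_K$ the result of $0$--surgery.

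Let $\Gamma$ be a poly-(torsion-free abelian), or PTFA, group with an epimorphism $\epsilon\co\Gamma\to\zz$, and let $\Gamma_0=\ker\epsilon$. The rings $\qq\Gamma_0$ and $\qq\Gamma$ are Ore domains, with skew fields of fractions $\calk$ and $\calq$. Inverting the nonzero elements of $\qq\Gamma_0$ in $\qq\Gamma$ gives a skew Laurent polynomial ring $\calr=\calk[t^{\pm1}]$, where $t$ is any element with $\epsilon(t)=1$. This ring is a principal ideal domain. Modules are left modules, and $\dim$ means dimension over $\calk$.

A {\it coefficient system} for $K$ is a homomorphism $\phi\co\pi_1(M_K)\to\Gamma$ with $\epsilon\phi(\mu)=1$. For such a $\phi$ we have $H_*(M_K;\calq)=0$. The module
$$A(K)=H_1(M_K;\calr)$$
is finite dimensional and has a nonsingular Blanchfield form $\Bl$ with values in $\calq/\calr$; see~\cite[Section 2]{cot1}. There is also a Blanchfield form, possibly singular, on $H_1(M_K;\qq\Gamma)$, with values in $\calq/\qq\Gamma$; see~\cite{chl}.

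\subsection{Dimension bounds}
Set $A'(K)=H_1(E_K,\mu;\calr)$. Since $H_1(\mu;\calr)=0$, the module $H_1(E_K;\calr)$ injects into $A'(K)$, and it maps onto $A(K)$. Thus $A(K)$ is a subquotient of $A'(K)$. The following bounds are a form of results of Cochran~\cite{co}, Harvey~\cite{ha} and Friedl~\cite{fr}.

\begin{lemma}\label{dim}
For every coefficient system, $\deg\Delta_K\le\dim A'(K)\le2g_3(K)$.
\end{lemma}

\begin{proof}
Take $t=\phi(\mu)$. Let $P$ be a nonsingular $s\times s$ matrix over $\calk[t]$ with entries of degree at most $D$. Let $e_0$ be the dimension of the cokernel of $P$ over $\calk[[t]]$, and $e_\infty$ that of $t^{-D}P$ over $\calk[[t^{-1}]]$. The Dieudonn\'e determinant of $P$ has order $e_0$ at $t=0$ and has degree $sD-e_\infty$. Hence
\begin{equation}\label{count}
\dim\coker_\calr P=sD-e_0-e_\infty.
\end{equation}

A two-dimensional spine of $E_K$ containing $\mu$ gives a square presentation matrix $P$ for $H_1(E_K,\mu;\zz\Gamma)$. Its image over $\zz[t^{\pm1}]$ has determinant $\Delta_K$, up to a unit. We may assume that no negative powers of $t$ occur in $P$. For each $N$, the cokernel of $P$ over $\calk[t]/(t^N)$ is the cokernel of a finite matrix over $\zz\Gamma_0$. The rank of such a matrix over $\calk$ is at least the rank of its augmentation over $\qq$, by Strebel's theorem~\cite{st}. It follows that $P$ is nonsingular and that $e_0$ is no larger than the corresponding number for the classical Alexander matrix. The same holds for $e_\infty$, so \eqref{count} gives the lower bound.

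For the upper bound, cut $E_K$ along a Seifert surface $\Sigma$ of genus $g=g_3(K)$ that meets $\mu$ in one point $*$. Call the result $Y$, and let $\alpha\subset Y$ be the arc that remains of $\mu$. By Mayer--Vietoris, $A'(K)$ is the cokernel of
$$i_+-ti_-\co\calr\otimes_\calk H_1(\Sigma,*;\calk)\to\calr\otimes_\calk H_1(Y,\alpha;\calk).$$
There are $2g$ relations, each of degree at most one. The cokernel is finite dimensional, so some of these relations form a nonsingular square matrix. Now apply \eqref{count} with $D=1$.
\end{proof}

\subsection{Hidden modules}\label{hiddensec}
Fix a nontrivial torsion-free abelian subgroup $B\subset\Gamma_0$ that is normal in $\Gamma$, with $\Gamma/B$ PTFA. Let $I$ be the kernel of $\qq\Gamma\to\qq[\Gamma/B]$.

The powers of the augmentation ideal of $\qq B$ intersect in zero, and their associated graded ring is the symmetric algebra on $B\otimes\qq$. Therefore $\bigcap I^j=0$, and $\bigoplus I^j/I^{j+1}$ is a crossed product of that symmetric algebra with $\Gamma/B$. This crossed product is a domain, because $\Gamma/B$ is left orderable. So
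$$v(a)=\max\{j:a\in I^j\}$$
is a discrete valuation on $\qq\Gamma$, and it extends to $\calq$. It vanishes on $\Gamma$, and $v(x-1)=1$ for every nontrivial $x\in B$. On $\calr$ it is given by $v(\sum a_it^i)=\min v(a_i)$.

Let $\calo\subset\calk$ be the valuation ring, $u$ a uniformizer, and $\ff=\calo/u\calo$ the residue skew field. Put $\calr_0=\calo[t^{\pm1}]$. Then
$$u\calr_0=\calr_0u,\qquad\calr=\textstyle\bigcup_ju^{-j}\calr_0,\qquad\calr_0/u\calr_0=\ff[t^{\pm1}].$$
The field $\ff$ contains $\qq[\Gamma_0/B]$, and hence its skew field of fractions.

\begin{definition}
A simple $\calr$--module is {\it hidden} if it is finitely generated over $\calr_0$.
\end{definition}

If $S$ is hidden and $S'$ is a nonzero $\calr_0$--submodule, then $S'=S$. Indeed, $S'$ generates $S$ over $\calr$, so $S=u^{-j}S'$ for some $j$, and $u^jS=S$.

\begin{theorem}\label{defect}
For every coefficient system for a knot $K$, the dimensions of the hidden composition factors of $A(K)$ add up to at most $2\df(K)$.
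\end{theorem}

\begin{proof}
It suffices to prove this for $A'(K)$. Let $P$ be the square presentation matrix used above, and let $H$ be its cokernel over $\calr_0$. The reduction of $P$ modulo $u$ is the presentation matrix for the coefficient system $\Gamma/B$, with scalars extended to $\ff$. By Lemma~\ref{dim} applied to $\Gamma/B$, this reduction is nonsingular and
$$\dim_\ff H/uH\ge\deg\Delta_K.$$
Nonsingularity of the reduction also shows that $H$ has no $u$--torsion. So $H$ is an $\calr_0$--submodule of $A'(K)$ that generates it over $\calr$.

Intersect $H$ with a composition series of $A'(K)$. The successive quotients $H_i$ are nonzero $\calr_0$--submodules of the composition factors $S_i$. They have no $u$--torsion, so $\dim_\ff H/uH=\sum\dim_\ff H_i/uH_i$. Elements of $H_i$ that are independent modulo $u$ are independent over $\calk$, so $\dim_\ff H_i/uH_i\le\dim S_i$. If $S_i$ is hidden, then $H_i=S_i$ and $H_i/uH_i=0$.

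The factors that are not hidden therefore have total dimension at least $\deg\Delta_K$. All the factors together have dimension at most $2g_3(K)$, by Lemma~\ref{dim}.
\end{proof}

Hidden modules of every dimension exist. A bar denotes the involution of $\calr$ that inverts group elements.

\begin{lemma}\label{eis}
Let $k\ge1$, let $x\in B$ be nontrivial, and set
\begin{equation}\label{poly}
f=1+(t^k-t^{k-1})(x-1).
\end{equation}
Then $\calr/\calr f$ and $\calr/\calr\bar f$ are hidden simple modules of dimension $k$.
\end{lemma}

\begin{proof}
The lowest and highest exponents of $f$ are $0$ and $k$, so both modules have dimension $k$.

For simplicity we use Eisenstein's argument. Suppose $f=f_1f_2$, where neither factor is a unit. After moving a power of $u$ between the factors, we have $v(f_1)=v(f_2)=0$. Since $f\equiv1$ modulo $u$, the reductions of the $f_i$ are monomials. After moving a power of $t$, they are constants. Each $f_i$ then has a nonzero constant term. The lowest exponents of $f_1$ and $f_2$ add up to $0$, so both equal $0$. Hence both leading coefficients belong to positive powers of $t$, and so have positive valuation. This is impossible, since the leading coefficient of $f$ has valuation $1$. Thus $f$ is irreducible, and so is $\bar f$.

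Let $e$ be the class of $1$ in either module. Both $f$ and $\bar f$ are congruent to $1$ modulo $u$, so $\calr_0e=u\calr_0e$. Hence $\calr_0e$ is an $\calr$--submodule, and it is the whole module.
\end{proof}

\section{Signature obstructions in the solvable filtration}

Recall from~\cite{cot1} that an {\it $n$--solution} for a knot $L$ is a compact spin 4--manifold $W$ with boundary $M_L$ that satisfies two conditions. First, $H_1(M_L)\cong H_1(W)$. Second, $H_2(W)$ has a basis of surfaces $\ell_i,d_i$ that lift to the cover corresponding to the derived subgroup $\pi_1(W)^{(n)}$, where they have equivariant intersections $\ell_i\cdot\ell_j=0$ and $\ell_i\cdot d_j=\delta_{ij}$. It is an {\it $(n.5)$--solution} if, in addition, the $\ell_i$ lift to the next derived cover and have zero intersections there. The knots with an $h$--solution form the subgroup $\calf_h$, which contains all slice knots.

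\subsection{The $\rho$--invariant and satellites}
We use the following properties of the von Neumann invariant $\rho(M,\phi)$ of a closed 3--manifold $M$ and a homomorphism $\phi$ defined on $\pi_1(M)$.

\begin{enumerate}
\item[(R1)] It depends only on $M$ and $\ker\phi$, and $|\rho(M,\phi)|\le C(M)$ for a constant independent of $\phi$; see~\cite{cg,ct}.
\item[(R2)] Suppose $\phi\co\pi_1(M_L)\to\Gamma$ extends over an $(n.5)$--solution, where $\Gamma$ is PTFA and $\Gamma^{(n+1)}=1$. Then $\rho(M_L,\phi)=0$; see~\cite[Theorem 4.2]{cot1}.
\end{enumerate}

Let $y_1,\dots,y_r$ be curves in the complement of a knot $R$ that form an unlink in $S^3$ and lie in $\pi(R)^{(n)}$, with $n\ge1$. Let $K=R(y_1,\dots,y_r;J_0)$ be the satellite formed by tying a knot $J_0$ into the strands through each $y_i$. Then $\Delta_K=\Delta_R$, and a Seifert surface for $R$ that misses the $y_i$ gives one of the same genus for $K$. The degree one map $M_K\to M_R$ is an isomorphism on fundamental groups modulo their $(n+1)$st derived subgroups~\cite[Section 8]{co}. For coefficient systems with $\Gamma^{(n)}=1$, it identifies the twisted first homology groups and their Blanchfield forms. We also have the following; see~\cite[Section 3]{cot2} and~\cite{ct}.

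\begin{enumerate}
\item[(R3)] If $J_0$ has Arf invariant zero, then $K\sim_nR$.
\item[(R4)] If $\Gamma$ is PTFA and $\Gamma^{(n+1)}=1$, then
$$\rho(M_K,\phi)=\rho(M_R,\phi)+r_\phi\,\rho_0(J_0).$$
Here $r_\phi$ is the number of $y_i$ with $\phi(y_i)\ne1$, and $\rho_0(J_0)$ is the average of the signature function of $J_0$.
\end{enumerate}

Call $J_0$ {\it large for} $R$ if it has Arf invariant zero and $|\rho_0(J_0)|>2C(M_R)$. The sum of a large even number of trefoils has this property. This use of the bound in (R1) goes back to Cochran and Teichner~\cite{ct}.

\subsection{A 4--manifold for a connected sum}\label{wplus}
Let $W$ be an $(n.5)$--solution for $L=L_1\#\cdots\#L_p$. Gluing the products $M_{L_i}\times[0,1]$ together along neighborhoods of meridians in their top faces gives a cobordism $V$ from $\bigsqcup M_{L_i}$ to $M_L$. Put $W^+=W\cup V$ and $\Pi=\pi_1(W^+)$. Then $H_1(W^+)=\zz$, generated by any of the meridians.

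Let $\Pi^{(j)}_\qq$ be the rational derived series, in which each term is the kernel of the map from the previous term to its rational first homology. The groups
$$G_j=\Pi/\Pi^{(j)}_\qq,\qquad j\ge1,$$
are PTFA with $G_j^{(j)}=1$, and they are coefficient systems for all the $L_i$.

For any homomorphism $\phi$ from $\Pi$ to a PTFA group that is nontrivial on the meridians, $H_*(V;\calq)=0$ by Mayer--Vietoris. Also, $H_2(V;\zz)$ is carried by the boundary. So the twisted and ordinary signatures of $V$ both vanish, and (R2) gives
\begin{equation}\label{sum}
\sum_i\rho(M_{L_i},\phi)=0\quad\text{whenever the target $\Gamma$ has }\Gamma^{(n+1)}=1.
\end{equation}

The next lemma is a case of~\cite[Theorem 6.3]{chl}.

\begin{lemma}\label{iso}
Let $\Gamma=G_j$ with $1\le j\le n$, and let $\Lambda$ be $\qq\Gamma$ or $\calr$. The Blanchfield form vanishes on the kernel of $\bigoplus_iH_1(M_{L_i};\Lambda)\to H_1(W^+;\Lambda)$.
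\end{lemma}

\begin{proof}
By~\cite[Proposition 4.3]{cot1} and the vanishing of $H_*(V;\calq)$, the lifts of the $\ell_i$ and $d_i$ form a basis of $H_2(W^+;\calq)$. Their intersection matrix is invertible over $\zz\Gamma$.

An element of the kernel is $\partial a$ for some $a\in H_2(W^+,\partial W^+;\Lambda)$. After subtracting a combination of the lifted surfaces, we may assume that $a$ is orthogonal to all of them. By duality $a$ is then a torsion class, say $qa=0$. A 3--chain exhibiting this meets $\partial W^+$ in a 2--chain bounded by $q\,\partial a$. For any relative cycle $a'$, this 2--chain has intersection number $\pm q\,(a\cdot a')$ with $\partial a'$. Since $a\cdot a'\in\Lambda$, we get $\Bl(\partial a,\partial a')=0$.
\end{proof}

\subsection{Submodules that cannot cancel}
Let $K=R(y_1,\dots,y_r;J_0)$, where $y_i\in\pi(R)^{(n)}$, $n\ge1$, and $J_0$ is large for $R$. Suppose that $mK\sim_{n.5}J_1\#\cdots\#J_s$ with $m\ge1$. Form $W^+$ for the sum of $m$ copies of $K$ and the knots $-J_i$, and take $\Gamma=G_n$. Let $\cala=H_1(\partial W^+;\calr)$. This is the orthogonal sum of the modules $A(-J_i)$ and of one module $A(K)$ for each copy of $K$.

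\begin{theorem}\label{cancel}
Let $X\subset\cala$ be the submodule generated by the curves $y_i$ in all $m$ copies of $K$. If the Blanchfield form is nonsingular on $X$, then $X$ is a quotient of a submodule of $X^\perp$.
\end{theorem}

\begin{proof}
We have $\cala=X\oplus X^\perp$, and both summands split according to the components of $\partial W^+$. Let $H$ be the quotient of $H_1(W^+;\calr)$ by the image of $X^\perp$. The group $H_1(W^+;\zz\Gamma)$ is the abelianization of $\Pi^{(n)}_\qq$, so there is a homomorphism $\Pi^{(n)}_\qq\to H$. Its kernel $N$ is normal in $\Pi$. Since $H$ is a rational vector space, $\Gamma^+=\Pi/N$ is a PTFA group with trivial $(n+1)$st derived subgroup.

Let $\phi$ and $\phi^+$ be the projections of $\Pi$ to $\Gamma$ and $\Gamma^+$. For a component $M$ of $\partial W^+$, set
$$\delta(M)=\rho(M,\phi^+)-\rho(M,\phi).$$
By \eqref{sum}, these numbers add up to zero.

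If $H_1(M;\calr)$ maps to zero in $H$, then $\phi$ and $\phi^+$ have the same kernel on $\pi_1(M)$, and $\delta(M)=0$ by (R1). This covers every $M_{-J_i}$, and every copy of $M_K$ in which all the $y_i$ vanish in $H$. In any other copy of $M_K$ we have $r_\phi=0$ and $r_{\phi^+}\ge1$. Then (R4) and (R1) show that $\delta(M)$ is nonzero and has the sign of $\rho_0(J_0)$. Since the sum is zero, there is no such copy. Thus $X$ maps to zero in $H$.

Let $Z$ be the kernel of $\cala\to H_1(W^+;\calr)$. We have just shown that the projection $Z\to X$ is onto. By Lemma~\ref{iso}, an element of $Z\cap X$ is orthogonal to $Z$, and hence to the projection of $Z$, which is all of $X$. So $Z\cap X=0$, and the projection $Z\to X^\perp$ is injective.
\end{proof}

\section{The knots of Theorem 3}

Fix $K_0$, $n$ and $k$ as in Theorem 3, and a minimal genus Seifert surface $\Sigma$ for $K_0$. We first make two changes to $K_0$ that preserve its smooth concordance class, and then form a satellite.

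\subsection{A curve deep in the derived series}
The rational Alexander module of $K_0$ contains an element with nonzero Blanchfield self-pairing. Otherwise polarization would show that $t-t^{-1}$ annihilates the form, whereas $\Delta_{K_0}(\pm1)\ne0$. The group $H_1(S^3-\Sigma;\qq)$ maps onto this module. So there is a curve $x_1\subset S^3-\Sigma$ with $\Bl(x_1,x_1)\ne0$. After crossing changes made in the complement of $\Sigma$, it is unknotted in $S^3$. Choose a curve $\eta$ in the same way for the slice knot $T=6_1$.

Let $T_0$ be the unknot and $T_{j+1}=T(\eta;T_j)$. Define
$$K_1=K_0(x_1;T_{n-2}).$$
Each $T_j$ is smoothly slice, so $K_1$ is smoothly concordant to $K_0$. It has the same Alexander polynomial, and $\Sigma$ is still a Seifert surface for it.

The exterior of $K_1$ contains $n-2$ nested companion exteriors. For $1\le j\le n-2$, the $j$th companion has meridian $x_j$, and we let $x_{j+1}$ be its copy of $\eta$. The group of that companion is normally generated by $x_j$, and $x_{j+1}$ lies in its commutator subgroup. By induction, $x_j\in\pi(K_1)^{(j)}$. Put $x=x_{n-1}$. This loop is disjoint from $\Sigma$.

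\subsection{A band sum}
Remove a small disk from the interior of $\Sigma$, near its boundary. This leaves a surface $\Sigma^\circ$ bounded by the split link $K_1\cup U$, with $U$ unknotted. Let $z$ be the boundary of a small disk that meets $\Sigma^\circ$ in an arc running from $U$ to $K_1$. The link group is $\pi(K_1)*\langle z\rangle$. We orient $z$ so that $\mu$ and $z\mu$ are the meridians of $K_1$ and $U$ at the ends of this arc. The loops $x$ and $z$ miss $\Sigma^\circ$, while $\mu$ meets it once.

Join $U$ to $K_1$ by a band that respects orientations, avoids the disk bounded by $z$, and has core following the word
$$w=\mu^{k-1}(xzx^{-1}z^{-1})\mu^{1-k}.$$
The relation associated to the band is then $z\mu=w\mu w^{-1}$. Let $R$ be the resulting knot, and let $b$ be a small circle around the band near one end. The knot $R$ is ribbon concordant to $K_1$. The curves $z$ and $b$ bound disjoint disks, each meeting $R$ in two points of opposite sign. For related constructions of knots whose higher-order degrees grow, see~\cite[Section 8]{co}.

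Adding the band to $\Sigma^\circ$ raises the genus by one. The band crosses $\Sigma^\circ$ in one direction $k-1$ times, and then crosses back $k-1$ times. These intersections are removed by $k-1$ nested tubes around the band. So $R$ has a Seifert surface of genus $g_3(K_0)+k$ that misses $z$ and $b$.

\begin{lemma}\label{band}
The curves $z$ and $b$ lie in $\pi(R)^{(n)}$, the quotient of $\pi(R)$ by their normal closure is $\pi(K_1)$, and $\Delta_R=\Delta_{K_1}$.

Let $\phi$ be a coefficient system for $R$ with $\Gamma^{(n)}=1$, and let $\Lambda$ be $\qq\Gamma$ or $\calr$. There is an orthogonal decomposition
$$H_1(M_R;\Lambda)=H_1(M_{K_1};\Lambda)\oplus X_0,$$
in which the first summand carries the Blanchfield form of $M_{K_1}$ and $X_0$ is generated by $z$ and $b$. The module $X_0$ has a submodule $\Lambda/\Lambda\bar f$ with quotient $\Lambda/\Lambda f$. Here $f$ is given by \eqref{poly}, with $\phi(\mu)$ and $\phi(x)$ in place of $t$ and $x$. In particular, $X_0=0$ if $\phi(x)=1$.
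\end{lemma}

\begin{proof}
The exterior of the ribbon concordance is built from $E_{K_1}\times[0,1]$ with one 1--handle and one 2--handle~\cite[Section 6.2]{gs}. After sliding a foot of the 1--handle around $\mu$, the new free generator is $z$. The 2--handle is attached along the relator $z\,(w\mu w^{-1}\mu^{-1})^{-1}$, and its belt circle is $b$.

Hence $E_R$ is obtained from $E_{K_1}$ by surgery on a link $c_1\cup c_2$, where $c_1$ is a trivial circle with framing zero and $c_2$ represents the relator. Let $\mu_1$ and $\mu_2$ be the meridians of this link. Then $b$ is $\mu_2$, and $z$ agrees with $\mu_1$ modulo conjugates of $\mu_2$. The relator becomes trivial when $z=1$, so both $c_i$ are null-homotopic in $E_{K_1}$. This identifies the quotient of $\pi(R)$.

Now take any homomorphism from $\pi(K_1)$ to a group $\Gamma$, and work in the corresponding cover of $E_{K_1}$. The same discussion applies to $M_{K_1}$. Lifts of the two null-homotopies are singular disks bounded by lifts of the $c_i$. Intersection with these disks retracts the first homology of the link complement onto the free module generated by $\mu_1$ and $\mu_2$. The kernel of the retraction is the first homology of the cover of $E_{K_1}$. The surgery curves lie in the free summand, with coordinates given by the equivariant linking matrix.

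We compute this matrix. The word $w$ has class $t^{k-1}(x-1)\mu_1$, and $w\mu w^{-1}\mu^{-1}$ has $(1-t)$ times that class. So the linking number of $c_2$ with $c_1$ is $f$. The matrix is therefore
$$\begin{pmatrix}0&\bar f\\ f&h\end{pmatrix}$$
for some $h\in\zz\Gamma$, and surgery replaces the free summand by its cokernel $X_0$. When $x$ is trivial in $\Gamma$, we have $f=1$ and $X_0=0$. The case $\Gamma=\zz$ gives $\Delta_R=\Delta_{K_1}$.

Suppose that $z,b\in\pi(R)^{(j)}$ for some $0\le j\le n-1$. Take
$$\Gamma=\pi(R)/\pi(R)^{(j)}=\pi(K_1)/\pi(K_1)^{(j)}.$$
The element $x$ is trivial in this group. So $z$ and $b$ vanish in $H_1(E_R;\zz\Gamma)=\pi(R)^{(j)}/\pi(R)^{(j+1)}$. By induction, $z,b\in\pi(R)^{(n)}$.

A coefficient system with $\Gamma^{(n)}=1$ therefore factors through $\pi_1(M_{K_1})$, and the computation above applies to it. The triangular matrix gives the stated submodule and quotient of $X_0$.

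It remains to consider the Blanchfield form. The singular disks, punctured and then capped with the surgery disks, bound the two relations of $X_0$. They have zero intersection with the first summand, so the decomposition is orthogonal. Finally, a cycle in the first summand has zero linking with the $c_i$. A 2--chain bounding a multiple of it in the cover of $M_{K_1}$ can thus be tubed off the $c_i$. So the form on that summand is unchanged.
\end{proof}

\subsection{Proof of Theorem 3}
Choose $J_0$ large for $R$, and set
$$K=R(z,b;J_0).$$
Statement (1) follows from the Seifert surface constructed above and Lemma~\ref{band}. Also, $K\sim_nR$ by (R3), and $R$ is concordant to $K_0$.

A band move across the two strands through $z$ allows the knot tied there to be undone, and a second band move rejoins the strands. This gives a smooth genus one cobordism from $K$ to $R(b;J_0)$. That knot is again a band sum of $K_1$ with a split unknot, so it is smoothly concordant to $K_0$. This proves (2).

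For (3), suppose that $mK\sim_{n.5}J_1\#\cdots\#J_s$, and form $W^+$ and the groups $G_j$ as in Section~\ref{wplus}. On each copy of $M_K$, the map to $G_n$ factors through $\pi_1(M_{K_1})$. The following argument is adapted from Cochran, Harvey and Leidy~\cite{chl}.

\begin{lemma}\label{survive}
In each copy of $M_K$, and for $1\le j\le n-1$, the element $x_j$ is nontrivial in $G_{j+1}$.
\end{lemma}

\begin{proof}
The element $x_j$ is trivial in $G_j$, and so is $x$, because $j\le n-1$. By Lemma~\ref{band}, $H_1(M_K;\qq G_j)$ and its Blanchfield form agree with those of $M_{K_1}$. We claim that $\Bl(x_j,x_j)\ne0$ in this module. By Lemma~\ref{iso}, it will follow that $x_j$ is nonzero in
$$H_1(W^+;\qq G_j)=\bigl(\Pi_\qq^{(j)}/\Pi_\qq^{(j+1)}\bigr)\otimes\qq,$$
which proves the lemma.

For $j=1$ the claim is our choice of $x_1$. Let $j>1$, and assume that the image $\xi$ of $x_{j-1}$ in $G_j$ is nontrivial. The exterior of the $(j-1)$st companion maps onto the infinite cyclic group generated by $\xi$. A multiple of $x_j$ bounds in the infinite cyclic cover of this exterior, so the self-pairing can be computed there. It equals $p(\xi)/q(\xi)$, where $p(t)/q(t)\notin\qq[t^{\pm1}]$ represents the classical self-pairing of $\eta$. The ring $\qq G_j$ is free over $\qq[\xi^{\pm1}]$ on a basis containing $1$. Hence $p(\xi)/q(\xi)\notin\qq G_j$.
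\end{proof}

Now take $\Gamma=G_n$ and $B=\Pi_\qq^{(n-1)}/\Pi_\qq^{(n)}$. Since $n\ge2$, this subgroup lies in $\Gamma_0$, and $\Gamma/B=G_{n-1}$ is PTFA. By Lemma~\ref{survive}, each copy of $x$ is a nontrivial element of $B$, so Section~\ref{hiddensec} applies.

By Lemma~\ref{band}, the submodule $X\subset\cala$ generated by all copies of $z$ and $b$ is an orthogonal summand, so the form is nonsingular on it. Its orthogonal complement $X^\perp$ is the sum of $m$ modules $A(K_1)$ and the modules $A(-J_i)$. By Lemmas~\ref{band} and~\ref{eis}, $X$ has $2m$ composition factors, all hidden and of dimension $k$.

Theorem~\ref{cancel} shows that these $2m$ factors occur, with multiplicity, among the composition factors of $X^\perp$. We now apply Theorem~\ref{defect} to each summand of $X^\perp$. None of the factors lies in a module $A(K_1)$, since $2\df(K_1)\le2\df(K_0)<k$. For the same reason, none lies in $A(-J_i)$ when $2\df(J_i)<k$. In each remaining $A(-J_i)$ they have total dimension at most $2\df(J_i)$. Thus $2mk\le\sum2\df(J_i)$, summed over the $i$ with $\df(J_i)\ge k/2$. This completes the proof of Theorem 3.\qed

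\section{Applications}

\begin{proof}[Proof of Theorem 2]
Let $\deg\Delta=2d$. By Seifert's realization theorem, there is a knot $R_0$ of genus $d$ with polynomial $\Delta$. Put a minimal genus Seifert surface in disk-band form. The circles $y_1,\dots,y_{2d}$ around the bands form an unlink, and they generate the Alexander module. Let $K_0=R_0(y_1,\dots,y_{2d};J_0)$, with $J_0$ large for $R_0$. This knot has genus $d$ and polynomial $\Delta$.

Suppose that $mK_0\sim_{1.5}J$, and apply Theorem~\ref{cancel} with $n=1$. Here $\calr=\qq[t^{\pm1}]$, the module $X$ is the sum of $m$ copies of the rational Alexander module of $K_0$, and $X^\perp$ is the rational Alexander module of $-J$. Comparing dimensions gives
\begin{equation}\label{first}
\deg\Delta_J\ge2md.
\end{equation}
If $G=d$, this shows that $K=K_0$ has the required properties.

If $G>d$, apply Theorem 3 to $K_0$ with $n=2$ and $k=G-d$. This is allowed because $\df(K_0)=0$. The resulting knot $K$ has polynomial $\Delta$ and genus at most $G$. Let $J$ be concordant to $mK$. Then $J\sim_2mK_0$, so \eqref{first} holds. By Theorem 3(3), $\df(J)\ge mk$. Therefore
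$$g_3(J)=\df(J)+\tfrac12\deg\Delta_J\ge mG.$$
Since $g_3(mK)\le mG$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary 4]
Apply Theorem 3 to $K_0=6_1$ with $k=G-1$. This knot is smoothly slice, has genus one, and has polynomial $2t^2-5t+2$. So $K\in\calf_n$, $g_4(K)\le1$, and $g_3(K)\le G$. By Theorem 3(3), $K\notin\calf_{n.5}$, and in particular $g_4(K)=1$.

If $K\sim_{n.5}J$, then $J$ is not slice, so $\Delta_J\ne1$ by Freedman's theorem. Hence $g_3(J)\ge\df(J)+1\ge G$.
\end{proof}

\begin{proof}[Proof of Corollary 5]
Choose positive integers with $k_1>2g$ and $k_{i+1}>2k_i$. Let $L_i$ be the knot just constructed for $k=k_i$, so that $\df(L_i)=k_i$. Suppose that a nontrivial combination of the $L_i$ vanishes in the quotient, and let $i$ be the largest index that occurs. Then a positive multiple of $L_i$ is $\sim_{n.5}$--equivalent to a sum of knots of defect less than $k_i/2$. This contradicts Theorem 3(3).
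\end{proof}

\begin{remark}\label{low}
For $h=n\ge2$, Livingston's problem is solved by Corollary 4, with $6_1$ as the genus one knot. The two lower integer cases are easier.

For $h=0$, Casson's example $6_2$ works. It has the Arf invariant of the trefoil, and its polynomial is irreducible of degree four.

For $h=1$, start with the slice knot $8_{20}$, whose Alexander module is cyclic of degree four. Let $w$ represent a generator. The class of $w\mu w^{-1}\mu^{-1}$ is also a generator, and it is represented by a curve $y$ bounding a disk that meets the knot twice. Tie a large $J_0$ through $y$. The resulting knot lies in $\calf_1$ and has $g_4\le1$. By Theorem~\ref{cancel}, every knot $\sim_{1.5}$--equivalent to it has a polynomial of degree at least four.
\end{remark}

\section{Problems}

\subsection{Half-integer levels}
Our examples are separated from knots of small genus between $\calf_n$ and $\calf_{n.5}$. Can the same be done between $\calf_{n.5}$ and $\calf_{n+1}$? Such examples would in particular distinguish those two subgroups, which the invariants used here cannot do.

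\subsection{Limiting behavior}
Livingston~\cite[Section 6.4]{liv2} asked for ways to tell the growth of $g_c(mK)$ from that of $g_4(mK)$. For the knots of Corollary 4, Theorem 3 gives
$$\lim_{m\to\infty}\frac{g_4(mK)}m\le1,\qquad G-1\le\lim_{m\to\infty}\frac{g_c(mK)}m\le G.$$
We have not determined the second limit. Is it always an integer?

\subsection{Knots in the tables}
The companions used here have very large signatures. Is there a knot of low crossing number whose topological concordance genus exceeds half the degree of its Alexander polynomial? One might look for a Casson--Gordon analogue of Theorem~\ref{defect} that could be checked with twisted Alexander polynomials.

\end{document}
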